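\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\GZ}{\Gamma_0}
\newcommand{\GI}{\Gamma_1}
\newcommand{\hR}{\widehat{R}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Generators and relations for algebras of modular forms:\\ short proofs of Rustom's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rustom proved that for $N\geq 5$ the graded algebra of modular forms on $\GI(N)$ over $\ZZ[\frac1N]$, with weight $1$ omitted, has its relations in degree at most $6$. We derive this from the base-point-free pencil trick and a single identity $xy=zw$ in weight $2$, without Mumford's theorems on multiplication maps. A shorter version of the argument treats $\GZ(N)$ over $\QQ$ when there are no elliptic points. We also prove Rustom's congruence between forms of level $p$ and level $1$ by computing one trace, in place of intersection theory on stacks, and we recover his two theorems on generators over $\ZZ$.
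\end{abstract}

\section*{Introduction}

For a congruence subgroup $G$ and a subring $A$ of $\CC$, let $M_k(G,A)$ be the module of weight $k$ modular forms on $G$ whose expansion at $\infty$ lies in $A[[q]]$. Following Rustom \cite{rustom2}, we leave out weight $1$ and consider the graded algebra
\[ M(G,A)=A\oplus\bigoplus_{k\geq 2}M_k(G,A). \]
A finite set of homogeneous generators presents it as a quotient of a weighted polynomial ring, and the kernel is the ideal of relations. The problem is to bound the degrees needed to generate this ideal.

Rustom showed in \cite{rustom1}, extending a method of Khuri-Makdisi \cite{KM}, that weights $2$ and $3$ generate $M(\GI(N),\ZZ[\frac1N])$ for $N\geq5$. He bounded the relations in \cite{rustom2}. Later, Voight and Zureick-Brown \cite{VZB} obtained generators in weight at most $6$ and relations in weight at most $12$ for every $\GZ(N)$, over $\ZZ[\frac1{6N}]$. Landesman, Ruhm and Zhang \cite{LRZ} obtained the bounds $5$ and $10$ over $\CC$ for congruence groups having forms of odd weight. Their algebra includes weight $1$, and so differs from the one above.

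This note has two parts. The first gives a new proof of the main result of \cite{rustom2} on relations (Theorems 1.4 and 1.7 there), which we state as follows.

\medskip\noindent\textbf{Theorem \ref{main}.} \textit{Let $N\geq5$, and let $A$ be $\ZZ[\frac1N]$ or $\QQ$. The relations among any minimal set of generators of $M(\GI(N),A)$ are generated in degree at most $6$.}

\medskip\noindent\textbf{Theorem \ref{main0}.} \textit{Suppose that $N$ is divisible by $4$ or by a prime $\equiv3\pmod4$, and also by $9$ or by a prime $\equiv5\pmod6$. The relations among any minimal set of generators of $M(\GZ(N),\QQ)$ are generated in degree at most $8$.}

\medskip
For the second statement the bound in \cite{rustom2} is $10$. The improvement to $8$ is not new: it follows from the description of log canonical rings in \cite[Chapter 4]{VZB}.

Rustom's proof rests on two theorems of Mumford \cite{mumford}. One says that multiplication maps between spaces of sections are surjective, and the other compares the kernels of these maps. The conclusion is then translated from tensors to polynomials and lifted by $p$-adic approximation. We neither use nor reprove these two theorems, and we do not assume the results of \cite{rustom1}. Over an algebraically closed field, we produce four forms of weight $2$ such that
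\[ xy=zw,\qquad M_{n+2}=(x,y,z)M_n=(x,y,w)M_n\quad(n\geq2). \]
The bound on generators is immediate from this. Using the two expressions for $M_{n+2}$ one after the other, we then reduce any relation of degree at least $7$ to the shape $xa+yb=0$. Since $x$ and $y$ have no common zero, such a relation follows from relations of lower degree.

The ingredients are classical. The pencil trick is Castelnuovo's, and the splitting of a line bundle into two general summands (Lemma \ref{split}) is a device from Mumford's proof in \cite{mumford}. We prove both below. The equation $xy=zw$ is the usual quadric of rank at most $4$ attached to two pencils, and working modulo $x$ and $y$ is the usual method of hyperplane sections. Our contribution is the observation that this one quadric is enough to control all the relations.

The second part concerns coefficients in $\ZZ$. Let $p\geq5$ be prime. With the notation fixed below, we prove Rustom's generalization \cite[Theorem 2.6]{rustom2} of a congruence of Serre.

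\medskip\noindent\textbf{Theorem \ref{cong}.} \textit{Let $f\in M_k(\GZ(p),\ZZ_{(p)})$ and $a\in\ZZ$, with $v_p(\tilde f)\geq k+a$. Then $f\equiv h\pmod p$ for some $h\in M_{k-a(p-1)}(SL_2(\ZZ),\ZZ)$.}

\medskip
For $a\leq0$, Serre's method \cite{serre} is to multiply $f$ by the $(-a)$-th power of a suitable Eisenstein series congruent to $1$, and to take the trace to level $1$. For $a>0$, Rustom uses intersection theory on the Deligne--Rapoport stack, and he raises the question of an elementary proof \cite[Remark 2.7]{rustom2}. We replace the Eisenstein series by the familiar eta quotient $\eta(\tau)^{2p}/\eta(p\tau)^2$. It has no zeros in the upper half-plane, so negative powers are allowed, and Serre's argument then works for every $a$. Serre's trace has been applied to forms with poles at the cusps before, for example in \cite{CMT}, but we do not know of an earlier use for this theorem.

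The other two theorems of \cite{rustom2} follow quickly. They give a set of generators for $M(\GZ(p),\ZZ)$ (Theorem \ref{gens}), and show that $M(\GZ(N),\ZZ)$ needs a generator of weight $p-1$ when $p$ divides $N$ exactly once (Theorem \ref{lower}).

\subsection*{Notation, definitions and conventions}

Generators are always homogeneous, and a generating set is minimal if no proper subset generates. In a graded algebra $R$, we write $(x,y,z)R_n$ for $xR_n+yR_n+zR_n$.

The variable on the upper half-plane is $\tau$, and $q=e^{2\pi i\tau}$. We use the usual forms $E_4$, $E_6$, $\eta=q^{1/24}\prod_{n\geq1}(1-q^n)$ and $\Delta=\eta^{24}$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of positive determinant and $f$ of weight $k$, we put $(f|\gamma)(\tau)=(\det\gamma)^{k/2}(c\tau+d)^{-k}f(\gamma\tau)$. For $f$ of even weight $k$ on $\GZ(p)$, possibly with poles at the cusps, we put
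\[ \tilde f=p^{k/2}f\big|\left(\begin{smallmatrix}0&-1\\p&0\end{smallmatrix}\right),\qquad\text{that is,}\qquad \tilde f(\tau)=\tau^{-k}f\Big(\frac{-1}{p\tau}\Big). \]
For a Laurent series with bounded denominators, $v_p$ is the least $p$-adic valuation of a coefficient; it satisfies $v_p(fh)=v_p(f)+v_p(h)$. Congruences between forms refer to their expansions at $\infty$.

\section{Relations}

Let $X$ be a smooth connected projective curve of genus $g$ over an algebraically closed field $K$, of any characteristic. For a divisor $D$, write $H^i(D)=H^i(X,\CO(D))$. Recall that $H^1(D)=0$ when $\deg D\geq 2g-1$.

\begin{lem}[pencil trick]\label{pencil}
Let $s\in H^0(D)$ and $t\in H^0(E)$ have no common zero, and let $F$ be a divisor.
\begin{enumerate}
\item If $H^1(F-D-E)=0$, then $H^0(F)=sH^0(F-D)+tH^0(F-E)$.
\item If $sa+tb=0$ with $a\in H^0(F-D)$ and $b\in H^0(F-E)$, then $a=tc$ and $b=-sc$ for some $c\in H^0(F-D-E)$.
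\end{enumerate}
\end{lem}

\begin{proof}
At each point one of $s,t$ is invertible, so the sequence
\[ 0\to\CO(F-D-E)\xrightarrow{(t,-s)}\CO(F-D)\oplus\CO(F-E)\xrightarrow{(s,t)}\CO(F)\to0 \]
is exact. Take cohomology.
\end{proof}

Call a divisor $B$ \emph{good} if $H^1(B-P)=0$ for every point $P$. Every divisor of degree at least $2g$ is good. If $B$ is good, the sequence $0\to\CO(B-P)\to\CO(B)\to\CO(B)|_P\to0$ shows that $H^1(B)=0$ and that $B$ has no base point. Since $K$ is infinite, $B$ then has a section whose zeros avoid any given finite set.

\begin{lem}\label{split}
If $L$ has degree $d\geq g+1$, then $2L=B+B'$ for some good divisors $B$ and $B'$ of degree $d$.
\end{lem}

\begin{proof}
If $d\geq2g$, take $B=B'=L$. Otherwise put $m=2g-1-d$, and let $K_X$ be a canonical divisor. By Serre duality, a divisor of degree $d$ that is not good is linearly equivalent to one of the form $K_X+P-P_1-\dots-P_m$. These classes form the image $Z$ of a morphism $X^{m+1}\to\Pic^d(X)$, so $\dim Z\leq m+1\leq g-1$. Since $\Pic^d(X)$ has dimension $g$, we can choose the class of $B$ outside $Z\cup(2L-Z)$.
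\end{proof}

\begin{prop}\label{curve}
Let $L$ be a divisor on $X$.
\begin{enumerate}
\item Suppose $\deg L\geq g+1$, and let $R=K\oplus\bigoplus_{n\geq2}R_n$ with $R_n=H^0(nL)$. Then $R$ is generated in weights $2$ and $3$. For any finite generating set in these weights, the relations are generated in degree at most $6$.
\item Suppose $\deg L\geq2g$, and let $R=\bigoplus_{n\geq0}R_{2n}$ with $R_{2n}=H^0(nL)$. Then $R$ is generated in weights $2$ and $4$. For any finite generating set in these weights, the relations are generated in degree at most $8$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $2L=B+B'$ as in Lemma \ref{split}. Choose sections $s,t\in H^0(B)$ and $s',t'\in H^0(B')$, no two of which have a common zero. Define four elements of $R_2$ by
\[ x=ss',\qquad y=tt',\qquad z=st',\qquad w=ts'. \]
Then $xy=zw$, and $x$ and $y$ have no common zero.

Let $n\geq2$. The divisors $nL$, $nL-B'$ and $nL-B$ have no $H^1$, because each of them either is $B$ or $B'$, or has degree at least $2g+2$. Lemma \ref{pencil}(1) therefore gives
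\begin{align*}
R_{n+2}&=s\,H^0(nL+B')+t'\,H^0(nL+B)\\
&=s\,(s'R_n+t'R_n)+t'\,(sR_n+tR_n).
\end{align*}
We may also exchange $s$ with $t$ and $s'$ with $t'$. Hence
\begin{equation}\label{key}
R_{n+2}=(x,y,z)R_n=(x,y,w)R_n\qquad(n\geq2).
\end{equation}
In particular, $R_2$ and $R_3$ generate $R$.

Now fix generators of weights $2$ and $3$, and let $\hR$ be the quotient of the polynomial ring by the ideal generated by the relations of degree at most $6$. We show by induction on $n$ that the surjection $\hR_n\to R_n$ is injective. This holds by definition for $n\leq6$. Let $n\geq7$, and identify $\hR$ with $R$ in all weights below $n$.

Every monomial of weight $n$ contains a generator, so $\hR_n=\hR_2\hR_{n-2}+\hR_3\hR_{n-3}$. As $n-3\geq4$, we can apply \eqref{key} to both $\hR_{n-2}$ and $\hR_{n-3}$, and we get $\hR_n=(x,y,z)\hR_{n-2}$. The second expression in \eqref{key} and the identity $zw=xy$ give
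\[ z\hR_{n-2}=z\,(x,y,w)\hR_{n-4}\subseteq(x,y)\hR_{n-2}. \]
Therefore
\begin{equation}\label{two}
\hR_n=(x,y)\hR_{n-2}.
\end{equation}
Suppose that $xa+yb\in\hR_n$ maps to zero in $R_n$. By Lemma \ref{pencil}(2), $a=yc$ and $b=-xc$ for some $c\in R_{n-4}$. These two equations have weight $n-2$, so they hold in $\hR$. Thus $xa+yb=0$ in $\hR$, as required.

(2) Here $L$ itself is good, so we can choose $x,y\in R_2=H^0(L)$ with no common zero. Since $H^1(mL)=0$ for $m\geq1$, Lemma \ref{pencil}(1) gives $R_n=(x,y)R_{n-2}$ for even $n\geq6$. So $R_2$ and $R_4$ generate $R$. Define $\hR$ using the relations of degree at most $8$, and argue by induction as before. For even $n\geq10$ we have $\hR_n=\hR_2\hR_{n-2}+\hR_4\hR_{n-4}$ with $n-4\geq6$. This gives \eqref{two} directly, and the last step is unchanged.
\end{proof}

To apply the proposition we use the standard description of modular forms as sections; see \cite[\S2]{gross} and \cite[\S12.3]{DI}. For $N\geq5$, the modular curve $X_1(N)$, in the model classifying embeddings of $\mu_N$, is smooth and proper over $\ZZ[\frac1N]$ with geometrically connected fibres. It carries an invertible sheaf $\omega$ with $\omega^{\otimes2}\cong\Omega^1(\mathrm{cusps})$. If $A$ is $\ZZ[\frac1N]$ or $\QQ$, and $K$ is a field over $A$, then $M_k(\GI(N),A)$ is free of finite rank, and
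\begin{equation}\label{bc}
M_k(\GI(N),A)\otimes_AK=H^0(X_1(N)_K,\omega^{\otimes k})\qquad(k\geq2),
\end{equation}
compatibly with products.

The number of cusps is $c=\frac12\sum_{d\mid N}\varphi(d)\varphi(N/d)$ \cite[\S3.8]{DS}. This is $4$ for $N=6$, and at least $\varphi(N)\geq4$ for the other $N\geq5$. So on every geometric fibre
\begin{equation}\label{deg}
\deg\omega=g-1+c/2\geq g+1.
\end{equation}

\begin{thm}\label{main}
Let $N\geq5$, and let $A$ be $\ZZ[\frac1N]$ or $\QQ$. The relations among any minimal set of generators of $M=M(\GI(N),A)$ are generated in degree at most $6$.
\end{thm}

\begin{proof}
If $A=\ZZ[\frac1N]$, let $K$ run over the fields $\overline{\FF}_p$ with $p\nmid N$. If $A=\QQ$, let $K=\CC$. In either case, a finitely generated $A$-module $V$ is zero as soon as $V\otimes K=0$ for all these $K$. By \eqref{bc} and \eqref{deg}, Proposition \ref{curve}(1) applies to each $M\otimes K$.

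First take for $V$ the quotient of $M_n$ by the span of the products of forms of weights $2$ and $3$. We find that $M_2$ and $M_3$ generate $M$. A minimal generating set is therefore finite and lies in weights $2$ and $3$.

Let $I$ be its ideal of relations, and let $J\subseteq I$ be the ideal generated by the relations of degree at most $6$. Each $M_n$ is free, so the surjection from the polynomial ring to $M$ splits as a map of $A$-modules. Hence $I\otimes K$ is the ideal of relations of $M\otimes K$. The proposition now says that $(I_n/J_n)\otimes K=0$ for all $n$ and all $K$. Thus $I=J$.
\end{proof}

\begin{thm}\label{main0}
Suppose that $N$ is divisible by $4$ or by a prime $\equiv3\pmod4$, and also by $9$ or by a prime $\equiv5\pmod6$. The relations among any minimal set of generators of $M=M(\GZ(N),\QQ)$ are generated in degree at most $8$.
\end{thm}

\begin{proof}
Under this hypothesis $\GZ(N)$ has no elliptic points \cite[Corollary 3.7.2]{DS}. Let $X=X_0(N)_\CC$, and let $L$ be the sum of a canonical divisor and the cusps. The map $f\mapsto f\,(d\tau)^n$ identifies $M_{2n}\otimes\CC$ with $H^0(nL)$, and there are no nonzero forms of odd weight. Since $N>1$, there are at least two cusps, so $\deg L\geq2g$. Proposition \ref{curve}(2) therefore applies to $M\otimes\CC$, and we descend to $\QQ$ as in the previous proof.
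\end{proof}

\section{Modular forms with coefficients in $\ZZ$}

Fix a prime $p\geq5$. The map $f\mapsto\tilde f$ is multiplicative, and $\tilde{\tilde f}=p^kf$ in weight $k$. We use the standard facts that it preserves $M_k(\GZ(p),\QQ)$ and that modular forms with rational coefficients have bounded denominators.

The eta quotients
\[ u=\frac{\eta(\tau)^{2p}}{\eta(p\tau)^2}=\prod_{n\geq1}\frac{(1-q^n)^{2p}}{(1-q^{pn})^2},\qquad T=\frac{\eta(p\tau)^{2p}}{\eta(\tau)^2}=q^{(p^2-1)/12}+\cdots \]
belong to $M_{p-1}(\GZ(p),\ZZ)$ \cite[Theorems 1.64 and 1.65]{ono}. Neither vanishes on the upper half-plane, both are units in $\ZZ((q))$, and $u\equiv1\pmod p$. From $\eta(-1/\tau)^2=-i\tau\,\eta(\tau)^2$ we get
\begin{equation}\label{eta}
\tilde u=\epsilon\,p^pT,\qquad\tilde T=\epsilon\,p^{-1}u,\qquad\text{where }\epsilon=(-1)^{(p-1)/2}.
\end{equation}

\subsection{Congruences between level $p$ and level $1$}

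\begin{thm}\label{cong}
Let $f\in M_k(\GZ(p),\ZZ_{(p)})$ and $a\in\ZZ$, with $v_p(\tilde f)\geq k+a$. Then $f\equiv h\pmod p$ for some $h\in M_{k-a(p-1)}(SL_2(\ZZ),\ZZ)$.
\end{thm}

\begin{proof}
Put $\kappa=k-a(p-1)$ and $F=fu^{-a}$. Then $F$ has weight $\kappa$ on $\GZ(p)$, has poles at most at the cusps, and is congruent to $f$ modulo $p$. Write $\tilde F=\sum b_nq^n$. By \eqref{eta},
\[ v_p(\tilde F)=v_p(\tilde f)-ap\geq\kappa. \]
The identity and the matrices $\left(\begin{smallmatrix}0&-1\\1&j\end{smallmatrix}\right)$, $0\leq j<p$, represent $\GZ(p)\backslash SL_2(\ZZ)$. So the trace of $F$ to level $1$ is
\[ \Tr F=F+p^{-\kappa}\sum_{j=0}^{p-1}\tilde F\Big(\frac{\tau+j}{p}\Big)=F+p^{1-\kappa}\sum_nb_{pn}q^n\equiv f\pmod p. \]

It remains to remove the pole of $\Tr F$ at $\infty$. If $\Tr F$ has leading term $c_nq^n$, then $\Delta^{-n}\Tr F$ is a nonzero holomorphic form of level $1$. Hence $\kappa-12n=4\alpha+6\beta$ for some integers $\alpha,\beta\geq0$. Subtract $c_ne_n$, where
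\[ e_n=\Delta^nE_4^\alpha E_6^\beta\in q^n+q^{n+1}\ZZ[[q]], \]
and repeat with the difference. The exponent $n$ increases and cannot exceed $\kappa/12$, so we arrive at a finite sum $\Tr F=\sum c_ne_n$ with $c_n\in\ZZ_{(p)}$. Modulo $p$ this sum is $f$, which has no negative powers of $q$. By considering the least $n$ with $c_n\not\equiv0$, we see that $c_n\equiv0\pmod p$ for all $n<0$. Take $h=\sum_{n\geq0}c_n'e_n$, with integers $c_n'\equiv c_n\pmod p$.
\end{proof}

\begin{cor}\label{flip}
Let $f\in M_k(\GZ(p),\ZZ_{(p)})$ be nonzero, and put $a=-v_p(\tilde f)$. Then $p^a\tilde f\equiv h\pmod p$ for some $h\in M_{k-a(p-1)}(SL_2(\ZZ),\ZZ)$, and $a(p-1)\leq k$.
\end{cor}

\begin{proof}
Apply the theorem to $\phi=p^a\tilde f$, for which $\tilde\phi=p^{k+a}f$. Since $v_p(\phi)=0$, the form $h$ is nonzero, so its weight is not negative.
\end{proof}

\subsection{Generators of $M(\GZ(p),\ZZ)$}

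The next statement is \cite[Theorem 2.9]{rustom2}. Its deduction from the congruence is essentially Rustom's.

\begin{thm}\label{gens}
The algebra $M(\GZ(p),\ZZ)$ is generated by $T$ together with the set $S$ of its forms $f$ that satisfy $v_p(\tilde f)\geq0$.
\end{thm}

\begin{proof}
Let $f\in M_k(\GZ(p),\ZZ)$ have $a=-v_p(\tilde f)>0$. Take $h$ as in Corollary \ref{flip}, and put $H(\tau)=h(p\tau)$. Then $\tilde H=h$, so $H\in S$. The form $f_1=f-(\epsilon T)^aH$ lies in $M_k(\GZ(p),\ZZ)$, and by \eqref{eta}
\[ p^a\tilde f_1=p^a\tilde f-u^ah\equiv0\pmod p. \]
Thus $v_p(\tilde f_1)>-a$, and we conclude by induction on $a$.
\end{proof}

\subsection{The lower bound}

Let $p$ divide $N$ exactly once, and choose integers $b,c$ with $pc-bN/p=1$. The Atkin--Lehner matrix
\[ W=\begin{pmatrix}p&b\\N&pc\end{pmatrix}=\begin{pmatrix}-b&1\\-pc&N/p\end{pmatrix}\begin{pmatrix}0&-1\\p&0\end{pmatrix} \]
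normalizes $\GZ(N)$ and preserves $M_k(\GZ(N),\QQ)$. The first factor on the right lies in $\GZ(p)$. Hence $W$ also normalizes $\GZ(p)$, and the formula $\tilde f=p^{k/2}f|W$ extends our notation to level $N$.

Here, and only here, we need the following form of the $q$-expansion principle \cite[VII, Corollaire 3.12]{DR}. If $f\in M_k(\GZ(N),\QQ)$ and $\gamma\in\GZ(p)$, then $f|\gamma\in\QQ(\zeta_N)[[q^{1/N}]]$ and
\begin{equation}\label{qexp}
v_p(f|\gamma)=v_p(f)
\end{equation}
for any extension of $v_p$ to $\QQ(\zeta_N)$.

As in \cite[Theorem 2.3]{rustom2}, the obstruction to generation in low weight is $T$. The estimate that Rustom quotes from Kilbourn \cite{kilbourn} is obtained below by taking a norm.

\begin{thm}\label{lower}
If the prime $p\geq5$ divides $N$ exactly once, then every generating set of $M(\GZ(N),\ZZ)$ has an element of weight $p-1$.
\end{thm}

\begin{proof}
Let $d=[\GZ(p):\GZ(N)]$. For nonzero $f\in M_k(\GZ(N),\QQ)$, put $\Nm f=\prod f|\gamma$, where $\gamma$ runs over $\GZ(N)\backslash\GZ(p)$. This is a form of weight $kd$ on $\GZ(p)$. It has rational coefficients, because the function $f\cdot(E_4/E_6)^{k/2}$ and the map $X_0(N)\to X_0(p)$ are defined over $\QQ$. Conjugation by $W$ permutes the cosets, so $\widetilde{\Nm f}=\Nm\tilde f$. By \eqref{qexp},
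\[ v_p(\Nm f)=d\,v_p(f),\qquad v_p(\widetilde{\Nm f})=d\,v_p(\tilde f). \]
If $f$ has integer coefficients, Corollary \ref{flip} applied to $\Nm f$ gives $v_p(\tilde f)\geq-k/(p-1)$.

So $v_p(\tilde f)\geq0$ for every integral form $f$ of weight less than $p-1$, and hence for every homogeneous polynomial over $\ZZ$ in such forms. But $v_p(\tilde T)=-1$ by \eqref{eta}. Therefore $T$ cannot be expressed without a generator of weight $p-1$.
\end{proof}

\end{document}
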